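# A short proof that unique disjointness is covered by $O(n^3\,1.5^n)$ rectangles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sergeev proved that the ones of the unique disjointness matrix can be covered by $n^{O(1)}(3/2)^n$ rectangles, which matches the Kaibel–Weltge lower bound up to a polynomial factor. We give a self-contained half-page proof with the explicit factor $O(n^3)$. It uses one family of rectangles and one union bound. The same rectangles improve Sergeev's bound on the partition rank from $O(1.89^n)$ to $O(1.62^n)$.

## 1. Introduction

Let $n\ge1$. The rows and columns of the *unique disjointness matrix* $U_n$ are indexed by the subsets of an $n$-element set, and

$$
U_n[a,b]=\begin{cases}1,& a\cap b=\varnothing,\\ 0,& |a\cap b|=1,\\ *\ \text{(undefined)},& |a\cap b|\ge 2.\end{cases}
$$

A *rectangle* is a product of a set of rows and a set of columns. The *covering rank*, or OR-rank, $\operatorname{rk}_\vee U_n$ is the least number of rectangles that contain no zero of $U_n$ and together contain all its $3^n$ ones.

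**Previous results.** Kaibel and Weltge [3] proved that $\operatorname{rk}_\vee U_n\ge(3/2)^n$. Weltge [7] gave the upper bound $O(3^{n/2})$. Sergeev [6, Theorem 2] closed the exponential gap by proving

$$\operatorname{rk}_\vee U_n\le n^{O(1)}(3/2)^n .$$

To my knowledge, his is the only previous proof. It splits $U_n$ into blocks according to $(|a|,|b|)$ and treats four ranges of these parameters by four different constructions. It uses Hamming codes, entropy estimates for binomial coefficients, and the Sapozhenko–Lovász–Stein covering lemma. The degree of the polynomial factor is left unspecified.

**What is new.** The main contribution is a simpler proof of Sergeev's theorem, in the following explicit form.

**Theorem 1.** *For every $n\ge 1$,*

$$\operatorname{rk}_\vee U_n\le 2n^2\,\big\lceil 2n\,(3/2)^n\big\rceil .$$

The proof treats all ones of the matrix alike. It needs no blocks, parameter ranges, Hamming codes or binomial estimates, and it relies on no cited result.

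Section 2 is the entire proof. Section 3 compares it with Sergeev's and credits the ingredients. Section 4 gives two new by-products: the bound $\operatorname{rk}_\vee U_n\le4n^2(3/2)^n$, and an exponential improvement of Sergeev's bound on the partition rank.

## 2. Proof of Theorem 1

Take the ground set to be $N=\{n,n+1,\dots,2n-1\}$. For $S\subseteq N$, let $\sigma(S)$ be the sum of the elements of $S$, so that $0\le\sigma(S)<2n^2$. The elements of $N$ are positive and any two add up to more than $2n-1$. Hence

$$\text{no element of $N$ is the sum of a set of other elements of $N$.}\tag{1}$$

For a partition $P=(X,Y,Z)$ of $N$ into three possibly empty parts, and an integer $0\le s<2n^2$, define the rectangle

$$
R(P,s)=\{a:\ a\cap X=\varnothing,\ \ \sigma(Z\cap a)=s\}\ \times\ \{b:\ b\cap Y=\varnothing,\ \ \sigma(Z\setminus b)=s\}.
$$

**These rectangles contain no zero.** Suppose that $(a,b)\in R(P,s)$ and $a\cap b=\{i\}$. Then $i$ is in neither $X$ nor $Y$, so $i\in Z$. The sets $Z\cap a$ and $Z\setminus b$ have the same sum. Removing their common elements leaves $\{i\}$ and $Z\setminus(a\cup b)$, so these also have the same sum. This contradicts (1).

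**Few partitions suffice to cover the ones.** Let $a$ and $b$ be disjoint, and put $c=N\setminus(a\cup b)$. Say that $P$ *fits* $(a,b)$ if

$$a\cap X=b\cap Y=c\cap Z=\varnothing .$$

In that case $Z\cap a=Z\setminus b$, so $(a,b)\in R(P,s)$ for $s=\sigma(Z\cap a)$.

Fitting forbids exactly one of the three parts for each element of $N$. So a uniformly random partition fits $(a,b)$ with probability exactly $p=(2/3)^n$. Choose $t=\lceil 2n/p\rceil$ such partitions independently. The probability that some disjoint pair is fitted by none of them is at most

$$3^n(1-p)^t\le 3^ne^{-2n}<1. \tag{2}$$

Hence there are $t$ partitions such that every disjoint pair is fitted by one of them. Their $2n^2t$ rectangles $R(P,s)$ cover all ones of $U_n$. $\blacksquare$

## 3. Comparison and credit

The shape of the rectangles comes from the main case (Case II) of Sergeev's proof. One part of the ground set is reserved for rows and one for columns. On the third part, the rows and the complements of the columns lie in a common code. Two changes make the proof short.

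**The sizes are left free.** Sergeev fixes $|a|$ and $|b|$, and requires a row or column to occupy exactly half of each part available to it. The parts must then have sizes

$$n-2|a|,\qquad n-2|b|,\qquad 2|a|+2|b|-n .$$

These numbers can be negative, so other ranges of $(|a|,|b|)$ need other constructions, each with its own binomial estimate. Here every element chooses its part independently. Every disjoint pair is then fitted with the same probability $(2/3)^n$, whatever the sizes of its sets. This removes the blocks, the cases, the rounding of part sizes and the entropy calculations. We never need to count the ones in a rectangle.

**One integer replaces the code and the size constraint.** Sergeev intersects a layer of the Boolean cube with a coset of a shortened Hamming code. With the ground set $\{n,\dots,2n-1\}$, it is enough to fix a sum, and the verification reduces to (1). This is a variant of the classical sum construction of constant-weight codes by Graham and Sloane [2]. See also Leader and Long [5] on families with no set difference of size one.

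The union bound (2) is the standard random covering of the ternary cube by binary subcubes; see the introduction of [4].

## 4. Two by-products

Nothing in this section is needed for Theorem 1.

### A smaller polynomial factor

Kuang and Wang [4, Theorem 1.2] proved that there is a set $D\subseteq\{0,1,2\}^n$ with $|D|\le 2(3/2)^n-1$ such that every word in $\{0,1,2\}^n$ differs in all coordinates from some word of $D$. See also Barnes and Jaffe [1].

Encode the partitions $(X,Y,Z)$ and $(a,b,c)$ as ternary words. Then $P$ fits $(a,b)$ exactly when the two words differ in all coordinates. Using $D$ in place of the random partitions gives the following.

**Corollary 2.** *For every $n\ge1$, $\ \operatorname{rk}_\vee U_n\le 4n^2(3/2)^n$.*

### The partition rank

The *partition rank*, or SUM-rank, $\operatorname{rk}_+U_n$ is the rank of the partial matrix $U_n$ over the nonnegative integers. Equivalently, it is the least number of zero-free rectangles such that every one of $U_n$ lies in exactly one of them. Undefined entries are unconstrained, so the rectangles may overlap there.

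Sergeev [6, Theorem 1] proved that $\operatorname{rk}_+U_n=O\big(n^3(3/\sqrt[3]{4})^n\big)$, where $3/\sqrt[3]4=1.889\ldots$. We lower the base to the golden ratio $\varphi=(1+\sqrt5)/2=1.618\ldots$.

**Theorem 3.** *For every $n\ge1$, $\ \operatorname{rk}_+U_n\le 4n^2\lceil 2n\varphi^n\rceil$.*

*Proof.* We use only the rectangles with $X=\varnothing$, namely

$$R(Z,s)=\{a:\ \sigma(Z\cap a)=s\}\times\{b\subseteq Z:\ \sigma(Z\setminus b)=s\}.$$

By Section 2, they contain no zero.

If $(a,b)\in R(Z,s)$ is a disjoint pair, then $Z\cap a\subseteq Z\setminus b$. These two sets have the same sum, so they are equal. Since $b\subseteq Z$, this gives $b=Z\setminus a$. Thus *each row of $R(Z,s)$ contains at most one entry $1$*. Conversely, if $b=Z\setminus a$, then $(a,b)\in R(Z,\sigma(Z\cap a))$.

Put each element in $Z$ independently with probability $\varphi^{-2}$, so that it is left out with probability $1-\varphi^{-2}=\varphi^{-1}$. Let $(a,b)$ be a disjoint pair with $|b|\le|a|$, and let $c=N\setminus(a\cup b)$. Then

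$$\Pr[\,b=Z\setminus a\,]=\varphi^{-2|b|-|c|}\ \ge\ \varphi^{-|a|-|b|-|c|}=\varphi^{-n}.$$

Apply (2) with $p=\varphi^{-n}$. We obtain $t=\lceil2n\varphi^n\rceil$ sets $Z$ whose $2n^2t$ rectangles cover all ones with $|b|\le|a|$. As $U_n$ is symmetric, the transposes of these rectangles are zero-free and cover the remaining ones.

In each of these $4n^2t$ rectangles, every entry $1$ is the only $1$ in its row or the only $1$ in its column. If an entry $1$ is covered more than once, choose a rectangle containing it and delete that row or column from the rectangle. This affects no other entry $1$. Repeat until each is covered exactly once. $\blacksquare$

The same bound holds for the nonnegative real rank of the partial matrix $U_n$, since that rank is at most $\operatorname{rk}_+U_n$.

## References

[1] D. Barnes and S. Jaffe, *Cubes in the torus*, arXiv:2608.16883, 2026.

[2] R. L. Graham and N. J. A. Sloane, *Lower bounds for constant weight codes*, IEEE Trans. Inform. Theory **26** (1980), 37–43.

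[3] V. Kaibel and S. Weltge, *A short proof that the extension complexity of the correlation polytope grows exponentially*, Discrete Comput. Geom. **53** (2015), 397–401.

[4] P. Kuang and Y. Wang, *Covering the ternary cube by binary subcubes*, arXiv:2608.13252, 2026.

[5] I. Leader and E. Long, *Forbidding a set difference of size 1*, arXiv:1304.7471, 2013.

[6] I. S. Sergeev, *Upper bounds for the monotone rank of the unique disjointness matrix*, arXiv:2607.27014, 2026.

[7] S. Weltge, *Sizes of linear descriptions in combinatorial optimization*, PhD thesis, Otto-von-Guericke-Universität Magdeburg, 2015.
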